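# The optimal mass gap and non-simple blow-up on arbitrary surfaces for the Chern–Simons–Higgs equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Zhang proved that if a cluster of $k+1$ cores collapses at a vortex of strength $n$, then the mass outside the cluster is $0$ or at least $4$. They constructed clusters when this mass is $0$, under geometric hypotheses. We replace $4$ by $4n/k$ and prove that this constant is optimal for every $n>1$. Above the gap, we construct Chern–Simons clusters for arbitrary metrics and arbitrary vortex positions. We also construct mean-field clusters with any number $n+1\ge3$ of cores.

## 1. Introduction

Let $(\Sigma,g)$ be a smooth closed connected surface with distance $d$ and Gaussian curvature $K$. Fix distinct points $Z=\{p_1,\dots,p_{N_{\rm v}}\}$ and real strengths $N_i>0$, and put $N=\sum N_i$. We study
$$\Delta u+\varepsilon^{-2}F(u)=4\pi\sum_iN_i\delta_{p_i},\qquad F(u)=e^u(1-e^u).\tag{1.1}$$
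Let $\Gamma(\cdot,y)$ be the mean-zero solution of $-\Delta\Gamma(\cdot,y)=2\pi(\delta_y-|\Sigma|^{-1})$. Set
$$L=\log\frac1\varepsilon,\qquad u_0=-2\sum_iN_i\Gamma(\cdot,p_i),\qquad w_\varepsilon=u_\varepsilon-u_0+2L,\qquad \mu_\varepsilon=\frac{F(u_\varepsilon)}{2\pi\varepsilon^2}\,dV.$$

As in [CK, LZ], a *blow-up sequence* is a sequence of solutions with $\varepsilon\to0$ such that

- $\limsup\sup u_\varepsilon<0$;
- $\mu_\varepsilon\rightharpoonup\sum_{q\in\mathcal S}M_q\delta_q$, with $\mathcal S$ finite and $M_q\ge4$;
- $w_\varepsilon\to-\infty$ locally uniformly off $\mathcal S$.

Then $\sum M_q=2N$. Let $n_q$ be the strength of $q$, with $n_q=0$ off $Z$. A point $q\in\mathcal S$ is *simple* if $w_\varepsilon+2(1+n_q)\log d(\cdot,x_\varepsilon)\le C$ near $q$, where $x_\varepsilon$ maximizes $w_\varepsilon$ near $q$.

### Previous results

Lin and Yan [LY1, LY2] constructed and classified blow-up away from the vortices. Li and Liu [LL] asked whether blow-up at a vortex is always simple. The best results on this question are due to Lee and Zhang [LZ]. Write $p=p_1$ and $n=N_1$. For an integer $1\le k\le n$, put
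$$S=k+1,\qquad m=\frac{4n}{k},\qquad R=2N-Sm .$$
They proved the following.

1. Non-simple blow-up at $p$ consists, for some such $k$, of $S$ cores of mass $m$ on an asymptotically regular polygon of radius $\delta_\varepsilon\to0$. We call this an *$S$-cluster*. It is of Chern–Simons (CS) type if $k<n$, and of mean-field type if $k=n$.
2. An $S$-cluster requires $R\in\{0\}\cup[4,\infty)$.
3. For integer strengths with $R=0$, CS clusters exist if $K(p)<0$. They also exist under conditions on the Green function if $S=2$ or if $\Sigma$ is a flat torus.
4. Mean-field clusters exist for $n=1$ and $R=0$, under fourth-order conditions on the metric and the Green function.

I know of no earlier example with $R>0$, and no earlier mean-field cluster for (1.1) with more than two cores.

### New results

**Theorem 1 (mass gap).** If a blow-up sequence has an $S$-cluster at $p$, then
$$R\in\{0\}\cup[4n/k,\infty).$$
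More precisely, let $k<n$. Pass to a subsequence with $\log\delta_\varepsilon/\log\varepsilon\to\gamma\in[0,1]$, and put $\beta=m+2n\gamma$. Then every other blow-up point satisfies $M_q\ge\beta+2n_q$, with equality if $q\notin Z$.

So if a CS cluster is accompanied by exactly $\ell\ge1$ other blow-up points, all off $Z$, then $R=\ell\beta$ with $m\le\beta\le m+2n$. Part (a) below is a converse.

**Theorem 2 (existence).** Assume that $\Sigma$ is not a sphere with exactly two vortices. Let $R=\ell\beta$ with an integer $\ell\ge1$, and suppose that
$$4N_i\notin\{\beta,2\beta,\dots,(\ell-1)\beta\}\qquad(i\ge2).\tag{NR}$$
Assume one of the following.

| Case | Hypotheses | Radius $\delta_0$ |
|---|---|---|
| (a) | $k<n$ and $m<\beta<m+2n$ | $\varepsilon^{(\beta-m)/(2n)}$ |
| (b) | $2\le k<n$, $\beta=m$ and $K(p)>0$ | $(L^{-1}\log L)^{1/2}$ |
| (c) | $2\le k=n$, $4<\beta<(n+7)/2$ and $K(p)<0$ | $\varepsilon^{(\beta-4)/(2n-2)}$ |

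Then (1.1) has solutions $u_\varepsilon$, for all small $\varepsilon$, which develop an $S$-cluster at $p$ with $\delta_\varepsilon\asymp\delta_0$. The remaining mass is carried by $\ell$ cores of limiting mass $\beta$, which stay away from $Z$ and from each other.

Case (a) has no hypothesis on the metric or on the vortex positions. Condition (NR) is empty when $\ell=1$.

**Corollary 3.**

(i) If $2\le k<n$, every value $R\in[4n/k,\infty)$ occurs, already on the round sphere. If $k=1<n$ or $k=n\ge2$, every $R$ slightly above $4n/k$ occurs. Thus the constant in Theorem 1 is optimal whenever $n>1$.

(ii) Let $3\le k<n$ and $N_i\le n/k$ for $i\ge2$; for example, let the other vortices have strength one. For every surface, metric and placement of the vortices, an $S$-cluster at $p$ exists if $N>2n(k+2)/k$. None exists if $N<2n(k+2)/k$ and $N\ne2n(k+1)/k$.

(iii) For each integer $n\ge2$ there is $N_0(n)$ with the following property. Suppose that the strengths are integers, $N\ge N_0(n)$, and $\Sigma$ is not a sphere with two vortices. Then every $S\in\{2,\dots,n\}$ occurs at $p$, for every metric and placement. If $K(p)<0$, then $S=n+1$ occurs too, so the whole Lee–Zhang list is realized.

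*Proof.* (i) Choose the other strengths at most $1$, with the required sum. Then (NR) holds because $\beta>4$, and $N_{\rm v}\ge3$. For $2\le k<n$ take $\ell=\lfloor R/m\rfloor$. Then $m\le\beta<2m\le m+2n$, so (a) or (b) applies. In the other cases take $\ell=1$ on a hyperbolic surface.

(ii) For $k\ge3$, the intervals $(\ell m,\ell(m+2n))$ cover $(m,\infty)$. If $R>m$, then $4N_i\le m<\beta$ and $N_{\rm v}\ge3$, so (a) applies. Nonexistence follows from Theorem 1.

(iii) Let $(m,m')$ be the range of $\beta$ in (a) or (c). For large $N$, the prime number theorem gives two primes in $(R/m',R/m)$, and their product exceeds the integer $kR$. One of them, $\ell$, therefore does not divide $kR$. A resonance would give $4kN_i\ell=j\cdot kR$ with $1\le j<\ell$, which is impossible. ∎

For example, take $n=2$ and $S=2$. Theorem 1 excludes $N=10$ and $N=11$, which the four-unit gap allows. For $N=13$, Theorem 2 gives a cluster of radius $\asymp\varepsilon^{1/2}$ on every torus, for every metric and placement.

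Theorem 2 does not treat $R=0$, the resonant cases, or $n=1$. The upper bound on $\beta$ in (c) comes from our error estimates and is not claimed to be sharp.

**Method and credit.** When $R>0$, the cluster can exchange mass with the other cores. In case (a) this exchange, rather than the geometry, fixes its radius. Comparing heights of bubbles goes back to [CKL, LY2]. The mass-matching system, the variational reduction and the quadratic correction of the polygon follow ideas of [LZ], but we prove here all the estimates we need for them. Condition (NR) is a compactness condition of the type used in [DE]. The Euler characteristic count in Section 6 is inspired by Varchenko's count of critical points of products of powers of linear functions.

## 2. Proof of Theorem 1

Call $x_\varepsilon$ a *CS core of mass $a$* if $\lim_{A\to\infty}\lim_{\varepsilon\to0}\mu_\varepsilon(B_{A\varepsilon}(x_\varepsilon))=a$. We use the following results of [LZ, Section 3]; see also [LL]. They hold along subsequences.

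- **(A)** If $q\in\mathcal S\setminus Z$ and $M_q>4$, there is a CS core $x_\varepsilon\to q$ of mass $M_q$.
- **(B)** Near a simple vortex $q$, one has $d(x,q)^2\varepsilon^{-2}e^{u_\varepsilon(x)}\le C$.
- **(C)** A non-simple vortex carries an $S$-cluster, with total mass $Sm$ and $\varepsilon\ll\delta_\varepsilon\ll1$. After dilation by $1/\delta_\varepsilon$, the measures $\mu_\varepsilon$ converge locally to atoms of mass $m$ at the vertices of a regular polygon on the unit circle. Their densities tend to zero locally uniformly elsewhere. If $k<n$, each vertex carries a CS core of mass $m$.

Let $\bar u$ be the mean of $u_\varepsilon$. Green's formula gives
$$u_\varepsilon(x)=\bar u+u_0(x)+\int\log\frac1{d(x,y)}\,d\mu_\varepsilon(y)+O(1).\tag{2.1}$$
Hence $\bar u+2L\le\inf w_\varepsilon+C\to-\infty$. Pass to a subsequence with $-\bar u/L\to\beta\in[2,\infty]$.

If $\mu_\varepsilon$ has density at most $\lambda^{-2}$ on $B_\rho(x)$ and $\lambda\le\rho$, then splitting at $d=\lambda$ gives
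$$\int_{B_\rho(x)}\log\frac{\rho}{d(x,y)}\,d\mu_\varepsilon(y)\le\mu_\varepsilon(B_\rho(x))\log\frac\rho\lambda+C.\tag{2.2}$$

*Step 1: points off $Z$ and simple vortices.* Let $x_\varepsilon$ maximize $u_\varepsilon$ on a small fixed disk about $q$, and write $e^{u_\varepsilon(x_\varepsilon)}=\varepsilon^2/\lambda^2$. Then $x_\varepsilon\to q$ and $\varepsilon\le\lambda\to0$. We have $u_0(x_\varepsilon)\le2n_q\log\lambda+C$, by (B) if $q\in Z$. Now (2.1) and (2.2) give
$$-\bar u-2L\le(M_q-2n_q-2+o(1))\log\frac1\lambda+C .$$
The left side tends to $+\infty$, so $M_q-2n_q-2\ge0$. Since $\log(1/\lambda)\le L$, we obtain
$$\beta\le M_q-2n_q.\tag{2.3}$$

*Step 2: non-simple vortices.* In this step let $n,m,S,\delta,\gamma$ denote the data of any cluster. Let $x_\varepsilon$ maximize $u_\varepsilon$ on a disk of radius $c\delta$ about one vertex, with $c$ small. Define $\lambda$ as before, so that $\varepsilon\le\lambda\ll\delta$. By (C) and (2.2), the integral in (2.1) at $x_\varepsilon$ is at most
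$$Sm\log\frac1\delta+m\log\frac\delta\lambda+o(L).$$
Also $u_0(x_\varepsilon)=2n\log\delta+O(1)$ and $Sm=m+4n$. Therefore
$$-\bar u\le2L+(m-2)\log\frac1\lambda+2n\log\frac1\delta+o(L).$$
Thus $\beta\le m+2n\gamma\le Sm-2n$. In particular, (2.3) holds at every blow-up point.

*Step 3: lower bounds.* Let $k<n$ and evaluate (2.1) at a CS core of the cluster at $p$. By (C), the integral is at least $Sm\log(1/\delta)+m\log(\delta/\varepsilon)-o(L)$. Since $u_\varepsilon\le0$, we get $\beta\ge m+2n\gamma$. Hence $\beta=m+2n\gamma$.

By (2.3), every other blow-up point has $M_q\ge\beta+2n_q\ge m>4$. If $q\notin Z$, evaluating (2.1) at the core given by (A) yields $\beta\ge M_q$, so equality holds. This proves the theorem for $k<n$. For $k=n$ the assertion follows from $M_q\ge4$. ∎

## 3. The approximate solution

From now on we assume the hypotheses of Theorem 2. The symbol $\tilde O$ denotes a bound up to a fixed power of $L$. We put $P(u)=e^u-\frac12e^{2u}$, so that $P'=F$.

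### Profiles

For $s\in[0,1)$, let $V_s$ be the radial solution in $\mathbb R^2$ of
$$\Delta V+e^V(1-se^V)=0,\qquad V(0)=0,$$
and let $2\pi a(s)=\int e^{V_s}(1-se^{V_s})$. In particular, $V_0=-2\log(1+r^2/8)$. We use the following standard facts; see [CFL], [CKL], [LZ, §2.3], and [BP] for $s=0$.

- **(P1)** The map $a:[0,1)\to[4,\infty)$ is a bijection, and $a'>0$ on $(0,1)$. Also $V_s'(r)<0$ for $r>0$.
- **(P2)** One has $V_s=-a(s)\log r+\kappa(s)+T_s(r)$, with $a$ and $\kappa$ smooth on $[0,1)$. For $r\ge1$, the functions $T_s$ and $rT_s'$ are $O(r^{-2})$, and their $s$-derivatives are $O(r^{-2}\log(2+r))$. These bounds are locally uniform in $s$.
- **(P3)** One has $\int e^{V_s}(1-\frac s2e^{V_s})=\pi a(s)^2/2$.
- **(P4)** A solution of $\Delta\phi+e^{V_s}(1-2se^{V_s})\phi=0$ that tends to zero at infinity is a linear combination of $\partial_1V_s$ and $\partial_2V_s$.

The uniformity in (P2) down to $s=0$ follows from the ODE in the variable $\log r$. Indeed, once $rV_s'<-3$, its nonlinear term and the $s$-derivatives of that term decay exponentially.

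By (P3), $s\int e^{2V_s}=\pi a(a-4)$. Hence
$$a(s)=4+\tfrac23s+O(s^2).\tag{3.1}$$

### A global radial variable

In a conformal chart $g=e^\sigma|dz|^2$, the function $\tilde\Gamma(x,y)=\Gamma(x,y)+\log|x-y|$ is smooth. The Robin function $H(q)=\tilde\Gamma(q,q)+\sigma(q)/2$ is globally defined. Put
$$\varrho_q=e^{H(q)-\Gamma(\cdot,q)}.$$
Then $\varrho_q(x)^2$ is smooth on $\Sigma\times\Sigma$. With $d=d(\cdot,q)$, we have $\varrho_q\asymp d$, $\varrho_q=d+O(d^2)$ and $|\nabla\varrho_q|^2=1+O(\varrho_q)$.

Off $q$ we have $\Delta\log\varrho_q=-2\pi/|\Sigma|$. So for a smooth radial function $f$ on $\mathbb R^2$ and $r=\varrho_q/\lambda$,
$$\Delta[f(r)]=\lambda^{-2}(\Delta_{\mathbb R^2}f)(r)\,|\nabla\varrho_q|^2-\frac{2\pi}{|\Sigma|}\,rf'(r).\tag{3.2}$$

### Positions of the cores

Fix a conformal chart centered at $p$ with $\sigma(0)=0$ and $\nabla\sigma(0)=0$. Let $X$ be the space of ordered $\ell$-tuples of distinct points of $\Sigma\setminus Z$. For $x\in X$, let $h(x)\in\mathbb R^2=\mathbb C$ be the gradient at $0$ of the smooth function
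$$u_0+Sm\,\Gamma(\cdot,p)+\beta\sum_j\Gamma(\cdot,x_j)+(Sm-2n)\log|z|.$$

The parameters are:

- $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$;
- $x$ in a compact set $X'\subset X$, to be chosen in Section 6;
- $t$ with $|t|\le\log\log L$;
- $\xi,\zeta$ in a small fixed ball about $0$ in $E=\{\xi\in\mathbb R^S:\sum\xi_j=0\}$.

Put $\delta=\delta_0e^t$. Let $\nu=1$ in case (a), and $\nu=\delta$ in cases (b) and (c). With $w=\nu(\xi+\mathrm i\zeta)$, define
$$z_j=\delta\,e^{\mathrm i\theta+2\pi\mathrm ij/S+w_j},\qquad q_j=z_j+\frac{\overline{h(x)}}{2n}\,z_j^2\quad(j\le S),\qquad q_{S+j}=x_j\quad(j\le\ell).\tag{3.3}$$
The mean of the numbers $\log z_j$ locally determines $\delta$ and $\theta$. Hence (3.3) is a local diffeomorphism, and we may also use $q=(q_j)$ as local coordinates. All estimates below are uniform in the parameters.

Let $d_j=c_0\delta$ for $j\le S$, and $d_j=c_0$ for $j>S$. Take $c_0$ so small that the balls $B_{4d_j}(q_j)$ are disjoint embedded disks missing $Z$. Write $B_j=B_{d_j}(q_j)$ and $\Gamma_{jl}=\Gamma(q_j,q_l)$.

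### Matching the heights

Given heights $\alpha_j<0$, put
$$s_j=e^{\alpha_j},\quad a_j=a(s_j),\quad \lambda_j=\varepsilon s_j^{-1/2},\quad r_j=\varrho_{q_j}/\lambda_j,\quad U_j=\alpha_j+V_{s_j}(r_j).$$
By (P2),
$$U_j=a_j\Gamma(\cdot,q_j)+C_j+T_{s_j}(r_j),\qquad C_j=\alpha_j+\kappa(s_j)+a_j\log\lambda_j-a_jH(q_j).\tag{3.4}$$

**Lemma 4.** There are $c$ and $\alpha_j$, smooth in the parameters, such that
$$\sum_ja_j=2N,\qquad c+u_0(q_j)+\sum_{l\ne j}a_l\Gamma_{jl}=C_j\quad\text{for all }j.\tag{3.5}$$
They satisfy $|\nabla_{q_l}c|+|\nabla_{q_l}\alpha_j|\le C/d_l$, and $a_j\to\beta$ for $j>S$. For $j\le S$, the numbers $\mu_j=a_j-m$ satisfy, with a constant $c_1>0$,
$$\text{(a)}\ \ L\mu_j=c_1t+O(1),\qquad\text{(b)}\ \ \mu_j=-(c_1+o(1))\delta_0^2,\qquad\text{(c)}\ \ \mu_j\asymp s_j\asymp\delta^2e^{(2n-2)t}.$$

*Proof.* *Cases (a) and (b).* Put $\gamma=L^{-1}\log(1/\delta)$. It tends to $\gamma_0=(\beta-m)/(2n)\in[0,1)$. Define a symmetric matrix $A_\gamma$ by
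$$(A_\gamma y)_j=y_j+\gamma\sum_{l\le S,\ l\ne j}y_l\quad(j\le S),\qquad(A_\gamma y)_j=y_j\quad(j>S).$$
Since $A_\gamma\ge(1-\gamma)\mathrm{Id}$, the map
$$(y,b)\longmapsto\Big(A_\gamma y-b\mathbf 1,\ \sum_j y_j\Big)\tag{3.6}$$
has a uniformly bounded inverse.

By (P1), we may use the masses $a_j>4$ as unknowns. With $c=-bL$, the $j$-th equation in (3.5) becomes
$$L\big[(A_\gamma a)_j-2n\gamma\,\mathbf 1_{j\le S}-b\big]=\mathcal E_j(a),$$
where $\mathcal E_j$ is bounded in $C^1$ for masses in a compact subset of $(4,\infty)$.

Without the terms $\mathcal E_j$, the system has the solution $\hat a_j=m+\hat\mu$ for $j\le S$, and $\hat a_j=\hat b=\beta-S\hat\mu/\ell$ for $j>S$. Here
$$\hat\mu=-\frac{2n\ell(\gamma-\gamma_0)}{S+\ell(1+k\gamma)}.$$
Inverting (3.6) and applying the contraction principle gives a unique nearby solution $(a,b)=(\hat a,\hat b)+O(1/L)$. In case (a), $\gamma-\gamma_0=-t/L$. In case (b), $\gamma_0=0$ and $\gamma=(\frac12+o(1))\delta_0^2\gg1/L$. This gives the formulas for $\mu_j$.

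*Case (c).* Introduce unknowns $\tilde a_j,\tilde b$ by
$$s_j=\varepsilon^{4-\beta}\delta^{2n}e^{\tilde a_j}\ \ (j\le S),\qquad a_j=\beta+\tilde a_j/L\ \ (j>S),\qquad c=-\beta L-\tilde b.$$
The quantity $\varepsilon^{4-\beta}\delta^{2n}=\delta^2e^{(2n-2)t}$ is at most a positive power of $\varepsilon$. For $j\le S$ we therefore have $C_j=-4L-\alpha_j+\kappa(0)-4H(q_j)+o(1)$. The other side of the $j$-th equation is $c-2n\log\delta+O(1)$. The system becomes
$$\tilde a_j-\tilde b=e_j+o(1)\quad\text{for all }j,\qquad\sum_{j>S}\tilde a_j=o(1).$$
Here the $e_j$ are bounded and independent of the unknowns, and the errors tend to zero in $C^1$ on bounded sets. The linear part is invertible, so contraction gives a unique solution in a large fixed ball. Then (3.1) gives the formula for $\mu_j$.

In all cases, smoothness and the derivative bounds follow from the implicit function theorem. Indeed, the explicit $q_l$-derivatives in (3.5) are $O(1/d_l)$. ∎

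Let $\eta$ be the supremum of $\max_j\lambda_j/d_j$ over the parameters. It is $\tilde O(\varepsilon/\delta_0)$ in cases (a) and (b), and $\tilde O(\varepsilon/\delta_0^2)$ in case (c). The upper bounds on $\beta$ give
$$\eta\le\varepsilon^{c_2}\ \text{ for some }c_2>0,\qquad\tilde O(\eta)=o(\delta^2)\ \text{ in cases (b) and (c)}.\tag{3.7}$$

Define
$$G=c+u_0+\sum_ja_j\Gamma(\cdot,q_j),\qquad U=G+\sum_jT_{s_j}(r_j)=c+u_0+\sum_j(U_j-C_j).$$
The function $G$ is harmonic off its poles, since $\sum a_j=2N$. The function $U-u_0$ is smooth. Put
$$\omega=\sum_j\lambda_j^{-2}(1+r_j)^{-3},\qquad\|f\|_*=\sup|f|/\omega .$$
Note that $\int\omega\le C$ and $\omega\le C\varepsilon^{-2}$.

**Lemma 5.** For $f\in\{\exp,F,F',P\}$,
$$\Big\|\varepsilon^{-2}f(U)-\sum_j\varepsilon^{-2}f(U_j)\Big\|_*\le C\eta.\tag{3.8}$$
The residual $\mathcal R=\Delta(U-u_0)+\varepsilon^{-2}F(U)-4\pi N/|\Sigma|$ satisfies $\|\mathcal R\|_*\le C\eta$.

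*Proof.* By (P2), $\varepsilon^{-2}e^{U_j}\le C\lambda_j^{-2}(1+r_j)^{-4}$. Outside $B_j$ this is at most $C\eta\omega$.

On $B_j$, the function $c+u_0+\sum_{l\ne j}a_l\Gamma(\cdot,q_l)-C_j$ vanishes at $q_j$ and has gradient $O(1/d_j)$. Hence
$$|U-U_j|\le C(\varrho_{q_j}/d_j+\eta^2)\le C\min\{1,\eta(1+r_j)\}\quad\text{on }B_j.\tag{3.9}$$
This proves (3.8) on $B_j$.

Outside all the balls, put $A=\sum_{j\le S}a_j$. Then
$$U\le c-(A-2n)\log\big(\delta+d(\cdot,p)\big)+C,$$
with equality up to $O(1)$ on $\partial B_1$. Since $A-2n\to m+2n>4$, comparison with $\partial B_1$ gives
$$\varepsilon^{-2}e^U\le C\lambda_1^2\big(\delta+d(\cdot,p)\big)^{-4}\le C\eta\omega .$$
This completes the proof of (3.8).

By (3.2) and $\sum a_j=2N$,
$$\mathcal R=\varepsilon^{-2}\Big(F(U)-\sum_jF(U_j)|\nabla\varrho_{q_j}|^2\Big)-\frac{2\pi}{|\Sigma|}\sum_j\big(a_j+r_jV_{s_j}'(r_j)\big).$$
Now use (3.8), the estimate $|\nabla\varrho_{q_j}|^2=1+O(\lambda_jr_j)$, and the bound $|a_j+r_jV'_{s_j}|\le C(1+r_j)^{-2}\le C\lambda_j\omega$. ∎

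## 4. Reduction to finite dimensions

Fix a smooth cutoff $\vartheta\ge0$, supported in $[0,1)$ and equal to $1$ near $0$. For $e\in T_{q_j}\Sigma$, put
$$Y_j[e]=\lambda_j^{-2}\vartheta(|y|)\langle y,e\rangle,\qquad y=\lambda_j^{-1}\exp_{q_j}^{-1}(\cdot).$$
Let $\mathcal L=\Delta+\varepsilon^{-2}F'(U)$ and $\mathcal V_j=\varepsilon^{-2}F'(U_j)$.

**Lemma 6.** For small $\varepsilon$ and bounded $f$, the problem
$$\mathcal L\phi=f+\sum_jY_j[\tau_j],\qquad\int Y_j[e]\,\phi=0\quad\text{for all }j,e,\tag{4.1}$$
has a unique solution $(\phi,\tau)$. It satisfies $\|\phi\|_\infty\le L^3\|f\|_*$ and $|\tau|\le C\|f\|_*$.

*Proof.* The problem is Fredholm of index zero for $\phi\in H^2(\Sigma)$, so it suffices to prove the estimates.

*Step 1: the multipliers.* Test (4.1) with $\psi=\vartheta(\lambda_j|y|/d_j)\,\partial_eV_{s_j}(y)$, where $|e|=1$. We have $\|\mathcal L\psi\|_{L^1}\le C\eta$. Indeed, the cutoff contributes $O(\lambda_j/d_j)$ and the potential error in (3.8) contributes $O(\eta)$. The metric and the difference between $r_j$ and $|y|$ contribute $O(\lambda_j)$.

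Since $V_s'<0$, we have $\int Y_j[\tau_j]\psi=-g_j\langle\tau_j,e\rangle+o(|\tau_j|)$ with $g_j\asymp1$. Therefore
$$|\tau|\le C(\|f\|_*+\eta\|\phi\|_\infty).$$

It remains to bound $\phi$. Suppose that, along a sequence, $\|\phi\|_\infty=1$ and $\|f\|_*\le L^{-3}$. By (3.7) and (3.8),
$$\Delta\phi+\sum_j\mathcal V_j\phi=O(L^{-3}\omega).\tag{4.2}$$

*Step 2: the fluxes.* Let $\bar\phi$ be the mean of $\phi$, and put $\phi_j=\frac1{2\pi}\int\mathcal V_j\phi$. These numbers are bounded. Integrating (4.2) gives $\sum\phi_j=O(L^{-3})$.

Let a dot denote $\partial/\partial\alpha_j$ at fixed $q$, and put $Z_j=\dot U_j$. As a function of $r_j$, it equals $1+\frac12rV_s'+s\,\partial_sV_s$, which solves the linearized planar equation. Hence $|Z_j|\le CL$, and (3.2) and (P2) give
$$\big\|\Delta Z_j+\mathcal V_jZ_j-2\pi\dot a_j/|\Sigma|\big\|_{L^1}=\tilde O(\eta).$$
On $B_l$ with $l\ne j$, formula (3.4) gives $Z_j=\dot a_j\Gamma_{jl}+\dot C_j+\tilde O(\eta(1+r_l))$. Testing (4.2) with $Z_j$, and using $\sum_{l\ne j}\phi_l=-\phi_j+O(L^{-3})$, we get
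$$\dot a_j\Big(\bar\phi+\sum_{l\ne j}\Gamma_{jl}\phi_l\Big)-\dot C_j\phi_j=O(L^{-2}).\tag{4.3}$$
If $s_j$ stays away from $0$, then $\dot a_j\asymp1$ and $\dot C_j=-\dot a_jL+O(1)$. For a cluster core in case (c), we have $\dot a_j=O(s_j)$ and $\dot C_j=-1+o(1)$.

In cases (a) and (b), dividing (4.3) by $\dot a_jL$ gives
$$\big(A_\gamma(\phi_l)_l\big)_j+\bar\phi/L=O\big(L^{-1}\max_l|\phi_l|+L^{-3}\big),$$
and we invert (3.6). In case (c), (4.3) first gives $\phi_j=O(L^{-2})$ for $j\le S$. For $j>S$ it gives $\phi_j+\bar\phi/L=O(L^{-1}\max_l|\phi_l|+L^{-3})$, and we sum over $j>S$. In every case,
$$\phi_j=O(L^{-2}),\qquad\bar\phi=O(L^{-1}).\tag{4.4}$$

*Step 3: decay.* Apply Green's formula to (4.2). We have $\int|\Gamma(x,\cdot)|\,\omega\le CL$, and $\Gamma+\log d$ is continuous. With (4.4), this gives, uniformly in $x\in\Sigma$,
$$\phi(x)=\frac1{2\pi}\sum_j\int\log\frac{\lambda_j+d(x,q_j)}{d(x,x')}\,\mathcal V_j(x')\phi(x')\,dV(x')+o(1).$$
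Recall that $|\mathcal V_j|\le C\lambda_j^{-2}(1+r_j)^{-4}$, and put $D=d(x,q_j)$. The $j$-th integral is bounded if $D\le\lambda_j$. Otherwise, the region $d(x',q_j)<D/2$ contributes $O(\lambda_j/D)$, and its complement contributes $O(\lambda_j^2/D^2)$. Thus
$$|\phi|\le C\sum_j(1+r_j)^{-1}+o(1).$$

So the maximum of $|\phi|$ is attained where some $r_j$ is bounded. Rescale at $q_j$ by $\lambda_j$ and pass to the limit. We obtain a nonzero solution of the linearized planar equation that decays at infinity and is orthogonal to $\vartheta(|y|)y$. This contradicts (P4). ∎

Define the point energy
$$W(a,q)=\sum_ja_ju_0(q_j)+\frac12\sum_ja_j^2H(q_j)+\sum_{j<l}a_ja_l\Gamma(q_j,q_l).$$
Derivatives of $W$ are always taken at fixed $a$.

**Proposition 7.** There is a smooth function $I$ of the parameters with
$$\nabla_{q_l}I=\nabla_{q_l}W+\tilde O(\eta/d_l).\tag{4.5}$$
Each critical point of $I$ gives a solution $u=U+\phi$ of (1.1) with $\|\phi\|_\infty=\tilde O(\eta)$.

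*Proof.* We solve (4.1) with
$$f=-\mathcal R-\varepsilon^{-2}\big[F(U+\phi)-F(U)-F'(U)\phi\big].$$
Since $\|\varepsilon^{-2}e^U\|_*\le C$, Lemmas 5 and 6 give a contraction on the ball $\|\phi\|_\infty\le\eta L^4$. Its fixed point has $\|\phi\|_\infty+|\tau|\le C\eta L^3$. It is smooth in the parameters by the implicit function theorem.

Put $u=U+\phi$ and $v=u-u_0$, and define $I$ by
$$-2\pi I=\frac12\int|\nabla v|^2-\varepsilon^{-2}\int P(u)+\frac{4\pi N}{|\Sigma|}\int v .$$
Move one point $q_l$ with unit speed, and denote the derivative by a prime. Then
$$2\pi I'=\sum_j\int Y_j[\tau_j]\,u'.$$

*Step 1: following the moving core.* Let $\mathbf v$ be the vector field on $B_l$ that is constant in a conformal chart and equals $q_l'$ at $q_l$. Set $\mathbf v=0$ on the other balls, and write $\mathcal Df=f'+\partial_{\mathbf v}f$.

On the support of each $Y_j$ we have $\mathcal D\log\varrho_{q_i}=O(1/d_l)$ for every $i$. For $i=j=l$ this holds because $\mathcal D\log|z-q_l|=0$. In the other cases it follows from the separation of the points.

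With Lemma 4, this gives $\mathcal DU=O(L/d_l)$ on these supports. Similarly $\mathcal D\log\lambda_j=O(1/d_l)$ and $\mathcal Dy=O(|y|/d_l)$. So $\|\mathcal DY_j[e]\|_{L^1}\le C/d_l$ for a parallel unit vector $e$. Differentiating the constraint and integrating by parts gives
$$\int Y_j[e]\,\mathcal D\phi=-\int\big(\mathcal DY_j[e]+Y_j[e]\operatorname{div}\mathbf v\big)\phi=O(1/d_l).$$
Since $u'=\mathcal Du-\partial_{\mathbf v}u$, we obtain
$$2\pi I'=-\int Y_l[\tau_l]\,\partial_{\mathbf v}u+O(L|\tau|/d_l).\tag{4.6}$$

*Step 2: critical points give solutions.* By (3.9), $u-U_l=\tilde O(\eta)$ on the support of $Y_l$. Integrating this error by parts, we find
$$-\lambda_l\int Y_l[\tau_l]\,\partial_{\mathbf v}u=g_l\langle\tau_l,q_l'\rangle+o(|\tau_l|).$$
At a critical point, (4.6) therefore gives $|\tau_l|\le o(1)|\tau|$ for every $l$. Thus $\tau=0$, and $u$ solves (1.1).

*Step 3: the gradient.* Let $D$ be a coordinate disk centered at $q_l$, of radius $\asymp d_l$, whose double lies in $B_l$. On $D$ we have $Y_l[\tau_l]=\Delta u+\varepsilon^{-2}F(u)$. In Euclidean notation, with outer normal $\mathbf n$, the Pohozaev identity reads
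$$\int Y_l[\tau_l]\,\partial_{\mathbf v}u\,dV=\int_{\partial D}\Big[\partial_{\mathbf n}u\,\partial_{\mathbf v}u+\Big(\frac{e^\sigma P(u)}{\varepsilon^2}-\frac{|\nabla u|^2}2\Big)\mathbf v\cdot\mathbf n\Big]-\int_D\frac{P(u)}{\varepsilon^2}\,\partial_{\mathbf v}\sigma\,dV.$$

On an annulus of width $\asymp d_l$ about $\partial D$, we have $u-G=\tilde O(\eta)$ and $\varepsilon^{-2}e^u=O(\eta^2/d_l^2)$. Interior estimates give $\nabla(u-G)=\tilde O(\eta/d_l)$ on $\partial D$.

Write $G=-a_l\log|z-q_l|+G_l$, with $G_l$ harmonic. The boundary integral then equals $-2\pi a_l\,\partial_{\mathbf v}G_l(q_l)+\tilde O(\eta/d_l)$. By (3.8) and (P3), the integral over $D$ equals $\frac\pi2a_l^2\,\partial_{\mathbf v}\sigma(q_l)+\tilde O(\eta)$. Finally, the formula for $H$ gives
$$\nabla_{q_l}W=a_l\nabla\Big(G_l+\frac{a_l}4\sigma\Big)(q_l).\tag{4.7}$$
Substituting in (4.6) proves (4.5). ∎

## 5. The reduced function

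Define, on $X$,
$$\Phi(x)=\sum_j\Big[u_0(x_j)+Sm\,\Gamma(x_j,p)+\frac\beta2H(x_j)\Big]+\beta\sum_{j<l}\Gamma(x_j,x_l).$$

**Lemma 8.** There are $\rho,t_0>0$ such that the following holds for small $\varepsilon$ on the set $|t|\le t_0$, $|\xi|\le\rho$, $|\zeta|\le\rho$. First, $\nabla_xI=\beta\nabla\Phi+o(1)$. Second,
$$\xi\cdot\nabla_\xi I<0\ \text{ if }|\xi|=\rho,\qquad\zeta\cdot\nabla_\zeta I>0\ \text{ if }|\zeta|=\rho,\qquad t\,\partial_tI<0\ \text{ if }|t|=t_0.$$

*Proof.* *The free points.* The first assertion follows from (4.5) and Lemma 4. The dependence of the cluster on $x$ contributes only $O(\delta)$, because $\partial_xq_j=O(\delta^2)$ and $\nabla_{q_j}I=O(1/\delta)$ for $j\le S$.

In the rest of the proof, indices run over $1,\dots,S$. The function
$$\tilde G=G-2n\log|z|+\sum_j a_j\log|z-q_j|$$
is harmonic in a fixed disk and has bounded derivatives there. Moreover $\nabla\tilde G(0)=h+o(1)$. By (4.7),
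$$\nabla_{q_j}W=a_j\Big[2n\frac{q_j}{|q_j|^2}-\sum_{l\ne j}a_l\frac{q_j-q_l}{|q_j-q_l|^2}+\nabla\Big(\tilde G+\frac{a_j}4\sigma\Big)(q_j)\Big].\tag{5.1}$$

*The shape.* Put
$$W_0(q)=2nm\sum_j\log|q_j|-m^2\sum_{j<l}\log|q_j-q_l|.$$
For bounded $t$, Lemma 4 gives $\mu_j=o(\nu)$. By (3.7), (4.5) and (5.1),
$$\nabla_{q_j}I=\nabla_{q_j}\Big[W_0(q)+m\sum_lh\cdot q_l\Big]+o(\nu/\delta).$$
Substitute (3.3). The bracket becomes $W_0(z)$ plus a function that is smooth near $z=0$. The linear part of that function is
$$\Big(m-\frac{m^2k}{2n}+m\Big)\sum_lh\cdot z_l=0,$$
since $mk=4n$. Therefore
$$\nabla_{z_j}I=\nabla_{z_j}W_0(z)+o(\nu/\delta).\tag{5.2}$$

Using $mk=4n$ again, and then Taylor's formula,
$$\begin{aligned}W_0(z)&=\text{const}-m^2\sum_{j<l}\log\Big|\sinh\Big(\frac{w_j-w_l}2+\frac{\mathrm i\pi(j-l)}S\Big)\Big|\\&=\text{const}-Q(\operatorname{Re}w)+Q(\operatorname{Im}w)+O(|w|^3).\end{aligned}$$
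The linear term vanishes because $\sum_{l\ne j}\cot(\pi(j-l)/S)=0$. The quadratic form
$$Q(\xi)=\frac{m^2}8\sum_{j<l}\frac{(\xi_j-\xi_l)^2}{\sin^2(\pi(j-l)/S)}$$
is positive definite on $E$. By (5.2),
$$\nu^{-2}\nabla_\xi I=-\nabla Q(\xi)+O(\rho^2)+o(1),\qquad\nu^{-2}\nabla_\zeta I=\nabla Q(\zeta)+O(\rho^2)+o(1).$$
For small $\rho$, this proves the two shape inequalities. It also follows from (5.2) that $|\nabla_{q_j}I|\le(C\rho+o(1))\nu/\delta$.

*The radius.* We have $\partial_tq_j=q_j+O(\delta^2)$. Take the scalar product of (5.1) with $q_j$ and sum over $j$. The singular terms give
$$2n\sum_ja_j-\sum_{j<l}a_ja_l=-2n\sum_j\mu_j+O(\max\mu_j^2).$$
Hence
$$\partial_tI=-2n\sum_j\mu_j+\sum_ja_j\,q_j\cdot\nabla\Big(\tilde G+\frac{a_j}4\sigma\Big)(q_j)+O(\max\mu_j^2)+\tilde O(\eta)+(O(\rho)+o(1))\,\nu\delta .$$

In case (a), all terms after the first are $o(1/L)$. Thus $L\,\partial_tI=-2nSc_1t+O(1)$, with a bound independent of $t_0$. A large $t_0$ gives the required sign.

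In cases (b) and (c) we have $S\ge3$, so $\sum_je^{4\pi\mathrm ij/S}=0$. It follows that $\sum a_jq_j=(O(\rho)+o(1))\delta^2$. It also follows that
$$\sum_jq_j\cdot Bq_j=\tfrac S2\,\delta^2\operatorname{tr}B+o(\delta^2)$$
for bounded symmetric matrices $B$. Expand the smooth term at $0$, using $\nabla\sigma(0)=0$, $\Delta\tilde G=0$ and $\Delta\sigma(0)=-2K(p)$. This gives
$$\delta^{-2}\partial_tI=-2n\,\delta^{-2}\sum_j\mu_j-\frac{m^2S}4K(p)+O(\rho)+o(1).$$
Choose $\rho$ so that the term $O(\rho)$ is smaller than $m^2S|K(p)|/8$.

In case (b), the first term is positive and comparable to $e^{-2t}$, while the curvature term is negative. In case (c), the first term is negative and comparable in size to $e^{(2n-2)t}$, while the curvature term is positive. In both cases a large $t_0$ gives $\partial_tI>0$ at $t=-t_0$ and $\partial_tI<0$ at $t=t_0$. ∎

## 6. Existence of a critical point

The next lemma removes the need for any hypothesis on the metric or on the vortex positions.

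**Lemma 9.** There is a compact manifold with corners $\mathcal B\subset X$, with boundary faces $\mathcal B^+$ and $\mathcal B^-$, having the following properties. The field $-\nabla\Phi$ crosses $\mathcal B^+$ strictly inward and $\mathcal B^-$ strictly outward. Moreover, $H_*(\mathcal B,\mathcal B^-;\mathbb Q)\ne0$.

*Proof.* Near $p_i$, the one-point term of $\Phi$ is $e_i\log|z|$ plus a smooth function. Here $e_1=2n-Sm<0$, and $e_i=2N_i$ for $i\ge2$.

Let $\Lambda_i$ be smooth off $p_i$, supported in a small conformal chart, and equal to $\log|z|$ near $p_i$. For $\varphi\in[0,\pi]$, define a vector field $\mathcal X^\varphi$ on $X$ by
$$\mathcal X_j^\varphi=\nabla_{x_j}\Phi+\sum_{i\ge2}(e^{\mathrm i\varphi}-1)\,e_i\nabla\Lambda_i(x_j),$$
where complex multiplication is taken in the chart. Let $\mathfrak d(x)$ be the least of the distances $d(x_j,x_l)$, $j\ne l$, and $d(x_j,p_i)$.

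*Step 1: compactness.* We claim that, uniformly in $\varphi$,
$$|\mathcal X^\varphi|\ge c/\mathfrak d\quad\text{when }\mathfrak d\text{ is small}.\tag{6.1}$$
Otherwise there is a sequence with $\mathfrak d\to0$ and $\mathfrak d\,|\mathcal X^\varphi|\to0$. Rescale by $\mathfrak d$ about a pair that realizes $\mathfrak d$, and keep the points that stay at bounded distance. In the limit we obtain distinct points $y_1,\dots,y_r$, with $1\le r\le\ell$, such that
$$\frac{e}{\bar y_j}=\beta\sum_{l\ne j}\frac1{\bar y_j-\bar y_l}.$$
If a vortex remains, it is placed at $0$, and $e=e_1$ or $e=e^{\mathrm i\varphi}e_i$. If none remains, the left side is absent; we then put $e=0$, and $r\ge2$.

Multiplying by $\bar y_j$ and summing gives $2e=\beta(r-1)$. This is possible only if $\varphi=0$ and $4N_i=(r-1)\beta$ for some $i\ge2$, which (NR) excludes. This proves (6.1).

*Step 2: the total index.* By (6.1), the fields $\mathcal X^0=\nabla\Phi$ and $\mathcal X^\pi$ have the same total index. The latter is the gradient of
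$$\Phi-2\sum_j\sum_{i\ge2}e_i\Lambda_i(x_j),$$
which tends to $+\infty$ as $\mathfrak d\to0$. A large sublevel set of this function is a deformation retract of $X$. By the Poincaré–Hopf theorem, the total index is therefore $\chi(X)$. The fibrations that forget one point [FN] give
$$\chi(X)=\prod_{j=0}^{\ell-1}\big(\chi(\Sigma)-N_{\rm v}-j\big).$$
Since $R>0$, we have $N_{\rm v}\ge2$. The sphere with two vortices is excluded, so $\chi(\Sigma)<N_{\rm v}$ and $\chi(X)\ne0$.

*Step 3: the block.* The function
$$\Theta=\sum_{j<l}e^{\Gamma(x_j,x_l)}+\sum_{j,i}e^{\Gamma(x_j,p_i)}$$
satisfies $\Theta\asymp1/\mathfrak d$ and $|\nabla\log\Theta|\le C/\mathfrak d$. Compose $\log\Theta$ with a smooth nondecreasing function that vanishes up to a large value and then grows with small slope. By (6.1), this yields a smooth proper function $\psi\ge0$ that vanishes near the critical set of $\Phi$ and satisfies $|\nabla\psi|\le\frac12|\nabla\Phi|$.

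For large generic $A_\pm$, put
$$\mathcal B=\{\psi+\Phi\le A_+,\ \psi-\Phi\le A_-\},\qquad\mathcal B^\pm=\mathcal B\cap\{\psi\pm\Phi=A_\pm\}.$$
This set is compact and contains all critical points of $\Phi$ in its interior. Away from those points, $\psi+\Phi$ strictly decreases and $\psi-\Phi$ strictly increases along $-\nabla\Phi$.

Thus $\mathcal B$ is an isolating block with exit set $\mathcal B^-$. The Poincaré–Hopf theorem for such blocks [C, Mc] states that $\chi(\mathcal B,\mathcal B^-)$ equals the total index of $\nabla\Phi$ in $\mathcal B$. This index is nonzero by Step 2. ∎

**Proof of Theorem 2.** Let $X'$ be a compact neighborhood of $\mathcal B$, and take $\rho$ and $t_0$ from Lemma 8. Consider
$$\mathcal Q=\mathbb T\times\mathcal B\times[-t_0,t_0]\times\{|\xi|\le\rho\}\times\{|\zeta|\le\rho\}$$
with the product metric. By Lemmas 8 and 9, for small $\varepsilon$ the field $-\nabla I$ is transverse to every face of $\mathcal Q$. Its exit set is
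$$\mathcal Q^-=\{x\in\mathcal B^-\}\cup\{|t|=t_0\}\cup\{|\xi|=\rho\}.$$

Suppose that $I$ has no critical point in $\mathcal Q$. Then every trajectory reaches $\mathcal Q^-$ in finite time. By transversality this time is continuous, so $\mathcal Q^-$ is a deformation retract of $\mathcal Q$ (Ważewski's principle [C]). On the other hand, with $D^j$ the closed $j$-dimensional disk,
$$(\mathcal Q,\mathcal Q^-)\cong\mathbb T\times(\mathcal B,\mathcal B^-)\times(D^S,\partial D^S)\times D^{S-1}.$$
This pair has nonzero homology by the Künneth formula, a contradiction.

So $I$ has a critical point, and Proposition 7 gives a solution $u_\varepsilon=U+\tilde O(\eta)$. By Lemma 5 and its proof, $\limsup\sup u_\varepsilon<0$, and the mass is carried by the profiles $U_j$. Their masses tend to $m$ for $j\le S$ and to $\beta$ for $j>S$. Away from $p$ and the points $x_j$, we have $w_\varepsilon=c+2L+O(1)\to-\infty$, since $c/L\to-\beta$.

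For $j\le S$,
$$w_\varepsilon(q_j)+2(n+1)\log\delta=2\log(\delta/\lambda_j)+O(1)\to+\infty .$$
Every point lies at distance at least a fixed multiple of $\delta$ from $q_1$ or from $q_2$. Hence $p$ is non-simple, with $S$ cores. Finally, $|t|\le t_0$ gives $\delta\asymp\delta_0$. ∎

## References

- [BP] S. Baraket, F. Pacard, *Construction of singular limits for a semilinear elliptic equation in dimension 2*, Calc. Var. PDE 6 (1998).
- [CFL] H. Chan, C.-C. Fu, C.-S. Lin, *Non-topological multi-vortex solutions to the self-dual Chern–Simons–Higgs equation*, Comm. Math. Phys. 231 (2002).
- [CK] K. Choe, N. Kim, *Blow-up solutions of the self-dual Chern–Simons–Higgs vortex equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008).
- [CKL] K. Choe, N. Kim, C.-S. Lin, *Existence of self-dual non-topological solutions in the Chern–Simons Higgs model*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 837–852.
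- [C] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, Amer. Math. Soc., 1978.
- [DE] T. D'Aprile, P. Esposito, *Equilibria of point-vortices on closed surfaces*, arXiv:1502.05579.
- [FN] E. Fadell, L. Neuwirth, *Configuration spaces*, Math. Scand. 10 (1962).
- [LZ] Y. Lee, L. Zhang, *Non-simple blow-up for the Chern–Simons–Higgs equation on Riemannian surfaces*, arXiv:2609.20042.
- [LL] J. Li, L. Liu, *The qualitative behavior at a vortex point for the Chern-Simon-Higgs equation*, arXiv:2306.03687.
- [LY1] C.-S. Lin, S. Yan, *Bubbling solutions for relativistic abelian Chern–Simons model on a torus*, Comm. Math. Phys. 297 (2010).
- [LY2] C.-S. Lin, S. Yan, *On condensate of solutions for the Chern–Simons–Higgs equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 1329–1354.
- [Mc] C. McCord, *On the Hopf index and the Conley index*, Trans. Amer. Math. Soc. 313 (1989).
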